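\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amscd,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\Bdr}{\mathbb B^+_{\mathrm{dR}}}
\newcommand{\Bst}{\mathbb B^+_{\mathrm{st}}}
\newcommand{\HK}{\mathbb{HK}}
\newcommand{\DR}{\mathbb{DR}}
\newcommand{\bM}{\mathbf M}
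\newcommand{\bA}{\mathbf A}
\newcommand{\TVS}{\mathrm{TVS}}
\newcommand{\Van}{\mathrm{Van}_p}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\sHom}{\underline{\operatorname{RHom}}}
\newcommand{\iHom}{\mathrm R\mathcal Hom}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\mathrm d}
\newcommand{\dlim}[1]{\lim\nolimits^{#1}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\Rlim}{Rlim}
\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=5pt,label=\textup{(\roman*)}}
\title[Inverse Poincar\'e duality]{Inverse Poincar\'e duality for $p$-adic pro-\'etale cohomology}
\author{Claude}
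\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Colmez, Gilles and Nizio\l{} proved that the geometric $p$-adic pro-\'etale cohomology of a smooth partially proper rigid analytic variety is the dual of its compactly supported cohomology in the category of Topological Vector Spaces.
They left open the duality in the opposite direction.
We prove that this inverse duality is independent of ZFC.
Its validity for any one smooth Stein variety of positive dimension is equivalent to its validity for all smooth partially proper varieties, and to the vanishing of the higher limits of an explicit system of torsion groups indexed by $\N^\N$.
It holds after adding $\beth_\omega$ Cohen reals and fails whenever $2^{\aleph_0}<\aleph_\omega$.
The same statements hold for self-duality of the cohomology of the boundary.
In ZFC, we prove both dualities when the dual is formed along a relatively compact exhaustion.
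\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:introduction}

Poincar\'e duality on a noncompact oriented manifold pairs cohomology with compactly supported cohomology.
With real coefficients and the natural topologies, each of the two is the continuous dual of the other.
For the $p$-adic pro-\'etale cohomology of a rigid analytic variety, even the formulation of such a statement requires a larger category of coefficients.
Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ with perfect residue field, and let $C$ be its completed algebraic closure.
If $\Delta$ is the open unit disc, then $H^1(\Delta_C,\Q_p(1))\simeq\Omega^1(\Delta_C)$, while $H^2_c(\Delta_C,\Q_p(1))$ contains $H^1_c(\Delta_C,\OO)$.
These two spaces are Serre dual over $C$, rather than over $\Q_p$, and they occur in degrees whose sum is three.

Colmez--Gilles--Nizio\l{} account for both discrepancies in the category $\TVS$ of Topological Vector Spaces \cite{CGN,CN}.
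Its objects are complexes of enriched presheaves of solid $\Q_p$-modules on strictly totally disconnected perfectoid spaces $S$ over $C$, and the dual of the additive group $\Ga$ is $\Ga(-1)[-1]$.
For a smooth partially proper variety $X/K$ of dimension $d$, let $\RR(X)$ and $\RR_c(X)$ be the objects of $\TVS$ whose values at $S$ are the pro-\'etale cohomology complexes $\RG(X_S,\Q_p)$ and $\RG_c(X_S,\Q_p)$.
Put $\DD_dF=\iHom_{\TVS}(F,\Q_p(-d)[-2d])$.
Cup product and trace define a pairing $\RR(X)\otimes\RR_c(X)\to\Q_p(-d)[-2d]$, with two adjoints
\begin{equation}\label{eq:two-adjoints}
 \gamma:\RR(X)\longrightarrow\DD_d\RR_c(X),
 \qquad
 \gamma_c:\RR_c(X)\longrightarrow\DD_d\RR(X).
\end{equation}
The main theorem of \cite{CGN} states that $\gamma$ is an equivalence.
Ansch\"utz--Le Bras--Mann prove a version for pro-\'etale sheaves by a different method \cite{ALBM}.

We say that $X$ satisfies \emph{inverse duality} if $\gamma_c$ is an equivalence.
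For proper $X$ this is the same statement as before.
For other varieties it is left open in \cite[Remark~1.6]{CGN}.
The authors point to possible pathologies of extensions of Fr\'echet spaces, but expect duality in both directions at least for reasonable varieties, the disc being their test case.
The question returns in the survey of Colmez--Nizio\l{}, where inverse duality is used as an unproved hypothesis \cite[\S~6]{Survey}.

We determine when inverse duality holds.
The answer is the same for all smooth Stein varieties of positive dimension, and it depends on the axioms of set theory.
We also prove a form of inverse duality that holds unconditionally.

\subsection{A criterion for inverse duality}

Order $\N^\N$ pointwise.
For a set $I$, let $\bM(I)$ be the inverse system of abelian groups
\begin{equation}\label{eq:system}
 \bM(I)_f=\bigoplus_{i\in\N}\bigl(\Z/p^{f(i)}\bigr)^{(I)},
 \qquad f\in\N^\N,
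\end{equation}
whose transition maps are the reductions.
Here $(-)^{(I)}$ denotes a direct sum of copies indexed by $I$.
Write $\Van$ for the assertion
\[
 \dlim n\bM(I)=0\quad\text{for every $n\geq1$ and every set $I$.}
\]

\begin{theorem}\label{thm:criterion}
The following are equivalent.
\begin{enumerate}
\item The assertion $\Van$ holds.
\item Every smooth partially proper variety over $K$ satisfies inverse duality.
\item Some smooth Stein variety over $K$ of positive dimension satisfies inverse duality.
\end{enumerate}
\end{theorem}

No finiteness of de Rham cohomology is assumed in (ii) or (iii).
Thus the theorem applies to Drinfeld's symmetric spaces as well as to discs and to analytifications of smooth affine varieties.

Since $\gamma$ is an equivalence, inverse duality says that $\RR_c(X)$ is reflexive.
The syntomic description of \cite{CGN} builds $\RR_c(X)$ from objects $V\otimes\Q_p$ and $V\otimes\Ga$ with $V$ of compact type.
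Proposition~\ref{prop:defect} computes their double duals by solid functional analysis, and Proposition~\ref{prop:compact-type} reduces all such $V$ to the single space $\Q_p^{(\N)}$.
This proves that (i) implies (ii).
For the converse one must exclude cancellation between the terms of the syntomic description.
We factor the de Rham differential through $\RR_c(X)$ and use the Leibniz rule to show that $H^d_c(X,\OO)\otimes_K\Ga$ is a retract of $2d+2$ copies of $\RR_c(X)[d+1]$ (Proposition~\ref{prop:retract}).

\subsection{Independence}

Recall that the dominating number $\mathfrak d$ is the least cardinality of a cofinal subset of $\N^\N$.
It satisfies $\aleph_1\leq\mathfrak d\leq2^{\aleph_0}$.

\begin{theorem}\label{thm:independence}
Let $p$ be any prime.
\begin{enumerate}
\item In the extension of any model of ZFC by $\beth_\omega$ Cohen reals, every smooth partially proper variety over every field $K$ as above satisfies inverse duality.
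\item If $\mathfrak d<\aleph_\omega$, in particular under the continuum hypothesis, then no smooth Stein variety of positive dimension satisfies inverse duality.
\end{enumerate}
Hence, if ZFC is consistent, inverse duality for the open unit disc over $\Q_p$ can be neither proved nor refuted in ZFC.
\end{theorem}

Since $2^{\aleph_0}\neq\aleph_\omega$, inverse duality for the disc implies $2^{\aleph_0}\geq\aleph_{\omega+1}$.
This bound is attained in (i) when the ground model satisfies the generalized continuum hypothesis.
The failure in (ii) cannot be repaired by choosing another map: for the disc, the two sides of $\gamma_c$ then have different cohomological amplitudes (Example~\ref{ex:disc}).

The dependence of solid Ext groups on derived limits over $\N^\N$ was observed by Clausen--Scholze \cite[Lecture~4]{CSStacks}.
Bergfalk--Lambie-Hanson develop this connection and its consequences for the derived duals of Banach spaces \cite{BL}.
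The systems that occur there are variants $\bA[H]$ of the system $\bA$ of Marde\v si\'c--Prasolov, who proved $\dlim1\bA\neq0$ under the continuum hypothesis \cite{MP}.
Our only input from forcing is Bannister's vanishing theorem for $\bA[H]$ \cite{Bannister}, which extends work of Bergfalk--Hru\v s\'ak--Lambie-Hanson \cite{BHL}.
Casarosa--Lambie-Hanson prove that $\mathfrak d=\aleph_n$ implies $\dlim n\bA[H]\neq0$ for a suitable $H$ \cite[Theorem~A]{CL}.
We need the corresponding statement for $\bM(I)$, and prove it in \S~\ref{subsec:nonvanishing} by an induction of the kind used by them and by Mitchell \cite{Mitchell}.

\subsection{Exhaustions and the boundary}

An \emph{exhaustion} of $X$ is an admissible covering by partially proper opens $X_0\subset X_1\subset\cdots$ such that each $X_n$ lies in a quasi-compact open of $X_{n+1}$.
Then $\RR(X)$ is the derived limit of the $\RR(X_n)$.
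The set-theoretic dependence disappears if we dualize before passing to this limit.

\begin{theorem}\label{thm:exhaustion}
In ZFC, for every smooth partially proper variety $X/K$ of dimension $d$ and every exhaustion $(X_n)$, the maps $\gamma_c$ for the $X_n$ induce an equivalence
\[
 \RR_c(X)\xrightarrow{\ \sim\ }\colim_n\DD_d\RR(X_n).
\]
\end{theorem}

The cohomology of the boundary is $\RR_\partial(X)=\colim_U\RR(X\setminus U)$, where $U$ runs over the quasi-compact opens.
It is the cofiber of $\RR_c(X)\to\RR(X)$.
Its cup product, followed by the connecting map and the trace, defines
\[
 \gamma_\partial:\RR_\partial(X)\longrightarrow(\DD_d\RR_\partial(X))[1]
 =\iHom_{\TVS}\bigl(\RR_\partial(X)(d)[2d-1],\Q_p\bigr).
\]

\begin{theorem}\label{thm:boundary}
Let $X/K$ be smooth and partially proper of dimension $d$.
\begin{enumerate}
\item The map $\gamma_\partial$ is an equivalence if and only if $\gamma_c$ is.
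In particular, Theorems~\ref{thm:criterion} and~\ref{thm:independence} hold with $\gamma_\partial$ in place of $\gamma_c$.
\item For an exhaustion $(X_n)$, put $\RR_{\partial,n}=\cofib(\RR_c(X)\to\RR(X_n))$, so that $\RR_\partial(X)\simeq\Rlim_n\RR_{\partial,n}$.
In ZFC, there is an equivalence $\RR_\partial(X)\simeq\colim_n(\DD_d\RR_{\partial,n})[1]$.
\end{enumerate}
\end{theorem}

We pass from biduality to a shifted self-duality of the cofiber by transposing a symmetric square, as Gao does for categorical punctures \cite[\S~4]{Gao}.
For cohomology over a finite extension of $\Q_p$, rather than over $C$, duality in both directions is known on cohomology groups \cite{CGNArith,Li}, and \cite{CGNArith} proves self-duality for the boundary of the disc.
Theorem~\ref{thm:boundary} concerns the derived geometric analogue of the latter statement in every dimension.

\subsection*{Conventions}
As in \cite{CGN}, varieties are separated, taut and countable at infinity.
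A variety of dimension $d$ is nonempty and equidimensional.
Perfectoid spaces and profinite sets are small with respect to a fixed cut-off cardinal, which is an uncountable strong limit and so exceeds $2^{\aleph_0}$.
Derived categories are stable $\infty$-categories, and $\thick$ denotes closure under shifts, cofibers and retracts.
Tensor products of solid modules are solid and derived.
We write $\sHom$ for their internal derived Hom, and $\RHom$ and $\Ext$ for its value at a point and the cohomology of that value.
Galois actions play no role, so from now on we fix a generator of $\Z_p(1)$ and omit Tate twists.

\subsection*{Structure of the paper}
In \S~\ref{sec:limits}, we prove that $\Van$ is independent of ZFC.
In \S~\ref{sec:solid}, we relate it to solid duals of spaces of compact type, and in \S~\ref{sec:reflexive} to reflexivity in $\TVS$.
In \S~\ref{sec:inverse}, we state the geometric results that we use and prove Theorems~\ref{thm:criterion}--\ref{thm:exhaustion}.
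In \S~\ref{sec:boundary}, we treat the boundary, and in \S~\ref{sec:example}, we compute the dual of the cohomology of the disc.

\section{Derived limits}\label{sec:limits}

We deduce the consistency of $\Van$ from Bannister's theorem and then construct nonzero classes when $\mathfrak d<\aleph_\omega$.

\subsection{Cochains}

Let $\mathbf G$ be an inverse system of abelian groups on a directed set $\Lambda$.
Its derived limits are the cohomology groups of the complex
\[
 C^m(\Lambda,\mathbf G)=\prod_{f_0\leq\cdots\leq f_m}\mathbf G_{f_0},
\]
with the usual alternating differential $\delta$.
They do not change on passing to a cofinal subset.
Restriction of cochains to any subset of $\Lambda$ is surjective.
The following lemma is due to Goblot \cite{Goblot}.

\begin{lemma}\label{lem:goblot}
If $|\Lambda|\leq\aleph_k$ and the transition maps of $\mathbf G$ are surjective, then $\dlim m\mathbf G=0$ for $m>k$.
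\end{lemma}

\begin{proof}
For $k=0$, pass to a cofinal sequence and use the Mittag-Leffler condition.
For $k\geq1$, write $\Lambda$ as the union of a continuous chain $(\Lambda_\alpha)_{\alpha<\omega_k}$ of directed subsets of cardinality at most $\aleph_{k-1}$.
By induction, an $m$-cocycle on $\Lambda$ has a primitive on each $\Lambda_\alpha$, and two such primitives differ by a coboundary.
Since cochains extend, each primitive on $\Lambda_\alpha$ extends to a primitive on $\Lambda_{\alpha+1}$.
Taking unions at limit ordinals gives a primitive on $\Lambda$.
\end{proof}

\begin{lemma}\label{lem:one-set}
Let $|I|\geq2^{\aleph_0}$ and $n\geq1$.
If $\dlim n\bM(I)=0$, then $\dlim n\bM(J)=0$ for every set $J$.
\end{lemma}

\begin{proof}
A cocycle for $\bM(J)$ has $2^{\aleph_0}$ entries, each of finite support.
It therefore takes values in $\bM(J')$ for a subset $J'\subset J$ with $|J'|\leq2^{\aleph_0}$.
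The system $\bM(J')$ is isomorphic to a direct summand of $\bM(I)$.
\end{proof}

\subsection{Vanishing in the Cohen model}

For an abelian group $H$, put $\bA[H]_f=\bigoplus_{i\in\N}H^{f(i)}$ for $f\in\N^\N$.
The transition maps forget the last coordinates in each summand.
Bannister's theorem states that, after adding $\beth_\omega$ Cohen reals to a model of ZFC,
\begin{equation}\label{eq:bannister}
 \dlim n\bA[H]=0\quad\text{for every $n\geq1$ and every abelian group $H$.}
\end{equation}
This is a special case of \cite[Theorem~1.2]{Bannister}; it is stated in this form in \cite[\S~2]{BL}.

\begin{proposition}\label{prop:cohen}
The assertion~\eqref{eq:bannister} implies $\Van$.
\end{proposition}

\begin{proof}
Put $H=(\Q_p/\Z_p)^{(I)}$ and define $\theta:H^k\to H^k$ by
\[
 \theta(x_1,\ldots,x_k)=(px_1,\ px_2-x_1,\ \ldots,\ px_k-x_{k-1}).
\]
These maps commute with forgetting the last coordinate, and they are surjective because $H$ is divisible.
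The last coordinate identifies the kernel with $H[p^k]\simeq(\Z/p^k)^{(I)}$, and the transition maps become the reductions.
We obtain an exact sequence of systems
\[
 0\longrightarrow\bM(I)\longrightarrow\bA[H]\xrightarrow{\ \theta\ }\bA[H]\longrightarrow0.
\]
An element of $\lim\bA[H]$ is an array $(x_{i,j})$ having, for every $f$, only finitely many nonzero entries with $j\leq f(i)$.
Such an array is nonzero for only finitely many $i$, so $\lim\bA[H]=\bigoplus_i\prod_jH$.
The map $\theta$ is surjective on this group, as one sees by solving for the coordinates successively.
The long exact sequence of derived limits now proves the assertion.
\end{proof}

\subsection{Nonvanishing below \texorpdfstring{$\aleph_\omega$}{aleph-omega}}\label{subsec:nonvanishing}

Let $\mathcal N\subset\N^\N$ be the cofinal set of nondecreasing functions.
Write $\wedge$ and $\vee$ for pointwise minimum and maximum.
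Given $f,f'\in\mathcal N$ such that $A=\{j:f'(j)>f(j)\}$ is infinite, define $f*f'\in\mathcal N$ by
\[
 (f*f')(i)=f\bigl(\min\{j\in A:j\geq i\}\bigr).
\]
If $A$ is finite, put $f*f'=f$.

\begin{definition}
A nondecreasing function $g:\N\to\N\cup\{\infty\}$ \emph{escapes} a subset $\Lambda\subset\mathcal N$ if, for each $f\in\Lambda$, we have $g(i)>f(i)$ for infinitely many $i$.
A nonempty subset $\Lambda\subset\mathcal N$ is \emph{saturated} if it is closed under the operations $f\vee f'$, $f+1$ and $f*f'$.
It is \emph{$k$-rich} if it is saturated, $|\Lambda|\leq\aleph_k$, and each subset of $\Lambda$ of cardinality less than $\aleph_k$ is escaped by a member of $\Lambda$.
\end{definition}

\begin{lemma}\label{lem:escape}
Let $\Lambda$ be saturated and let $\Lambda'\subset\Lambda$.
If $g$ escapes $\Lambda$ and $g'\in\Lambda$ escapes $\Lambda'$, then $g\wedge g'$ escapes $\Lambda'$.
\end{lemma}

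\begin{proof}
Let $f\in\Lambda'$.
There are infinitely many $i$ with $g(i)>(f*g')(i)$.
For such an $i$, let $j\geq i$ be least with $g'(j)>f(j)$.
Then also $g(j)\geq g(i)>f(j)$.
\end{proof}

For a directed subset $\Lambda\subset\mathcal N$, write $C^m(\Lambda,g,I)$ and $H^m(\Lambda,g,I)$ for the cochains and derived limits of the system $f\mapsto\bM(I)_{f\wedge g}$ on $\Lambda$.

\begin{lemma}\label{lem:induction}
Let $\Lambda$ be $k$-rich, and suppose that $g$ escapes $\Lambda$.
\begin{enumerate}
\item If $k\geq1$, then $H^k(\Lambda,g,I)\neq0$ for some set $I$.
\item If $k\geq0$ and $g$ has finite values, there are a set $I$ and a class in $H^k(\Lambda,g,I)$ that does not extend to any directed set $\Lambda'$ such that $\Lambda\subset\Lambda'\subset\mathcal N$ and $\Lambda'$ contains a function $f\geq g$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a set $\Lambda'$ as in (ii), the system is constant on a cofinal subset.
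Thus $H^0(\Lambda',g,I)=\bM(I)_g$, and the higher groups vanish.
In particular, (i) implies (ii) for each $k\geq1$.

We prove (ii) for $k=0$, with $I$ a point.
Choose a cofinal sequence $f_0\leq f_1\leq\cdots$ in $\Lambda$ and integers $i_0<i_1<\cdots$ with $g(i_m)>f_m(i_m)$.
Let $x\in\prod_i\Z/p^{g(i)}$ have entry $p^{f_m(i_m)}$ at $i_m$, for each $m$, and zero elsewhere.
Its support is infinite.
If $f\leq f_m$, the reduction of $x$ at level $f\wedge g$ vanishes at $i_{m'}$ for every $m'\geq m$.
These reductions therefore define an element of $H^0(\Lambda,g,I)$.
Since $\Lambda$ is closed under $f\mapsto f+1$, they determine every entry of $x$, so this element does not come from $\bM(I)_g$.

It remains to deduce (i) for $k\geq1$ from (ii) for $k-1$.
Write $\Lambda$ as the union of a continuous chain $(\Lambda_\alpha)_{\alpha<\omega_k}$ of saturated subsets of cardinality at most $\aleph_{k-1}$, such that $\Lambda_{\alpha+1}$ contains a function $g_\alpha$ escaping $\Lambda_\alpha$.
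Let $\Sigma\subset\omega_k$ be the stationary set of ordinals of cofinality $\omega_{k-1}$.

Fix $\alpha\in\Sigma$.
A subset of $\Lambda_\alpha$ of cardinality less than $\aleph_{k-1}$ lies in some $\Lambda_\beta$ with $\beta<\alpha$, and is escaped by $g_\beta\in\Lambda_\alpha$.
Thus $\Lambda_\alpha$ is $(k-1)$-rich.
By Lemma~\ref{lem:escape}, it is escaped by $g'=g\wedge g_\alpha$.
The induction hypothesis gives a set $I_\alpha$ and a class in $H^{k-1}(\Lambda_\alpha,g',I_\alpha)$ that does not extend to $\Lambda_{\alpha+1}$.
The kernel of the reduction $\bM(I_\alpha)_{f\wedge g}\to\bM(I_\alpha)_{f\wedge g'}$ is
\[
 \bigoplus_{i:\ f(i)>g'(i)}\bigl(p^{g'(i)}\Z/p^{(f\wedge g)(i)}\Z\bigr)^{(I_\alpha)},
\]
and these kernels have surjective transition maps.
By Lemma~\ref{lem:goblot}, our class lifts to the class of a cocycle $c_\alpha\in C^{k-1}(\Lambda_\alpha,g,I_\alpha)$.
This cocycle does not extend to a cocycle on $\Lambda_{\alpha+1}$.
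For $\alpha\notin\Sigma$, put $I_\alpha=\varnothing$ and $c_\alpha=0$.

Put $I_{<\alpha}=\coprod_{\beta<\alpha}I_\beta$ and $I=I_{<\omega_k}$.
We construct compatible cocycles $z_\alpha\in C^k(\Lambda_\alpha,g,I_{<\alpha})$, starting with $z_0=0$ and taking unions at limit ordinals.
Given $z_\alpha$, use Lemma~\ref{lem:goblot} to write $z_\alpha=\delta y_\alpha$ with $y_\alpha\in C^{k-1}(\Lambda_\alpha,g,I_{<\alpha})$.
Extend $y_\alpha+c_\alpha$ to a cochain $w_\alpha\in C^{k-1}(\Lambda_{\alpha+1},g,I_{<\alpha+1})$, and put $z_{\alpha+1}=\delta w_\alpha$.
The union of the $z_\alpha$ is a cocycle $z\in C^k(\Lambda,g,I)$.

Suppose that $z=\delta y$.
The restriction $y|_{\Lambda_\alpha}$ has at most $\aleph_{k-1}$ entries, each of finite support.
By regularity of $\omega_k$ and continuity of the chain, it is supported in $I_{<\alpha}$ for a closed unbounded set of ordinals $\alpha$.
Choose such an $\alpha$ in $\Sigma$.
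Then the $I_\alpha$-component of $w_\alpha-y|_{\Lambda_{\alpha+1}}$ is a cocycle on $\Lambda_{\alpha+1}$ extending $c_\alpha$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:nonvanishing}
If $\mathfrak d=\aleph_n$ with $1\leq n<\omega$, then $\dlim n\bM(I)\neq0$ whenever $|I|\geq2^{\aleph_0}$.
\end{proposition}

\begin{proof}
Choose a saturated cofinal subset $\Lambda\subset\mathcal N$ of cardinality $\aleph_n$.
If $\Lambda'\subset\Lambda$ has smaller cardinality, the functions $f+m$ with $f\in\Lambda'$ and $m\in\N$ are not cofinal.
Some member of $\Lambda$ is therefore bounded by none of them, and it escapes $\Lambda'$.
Thus $\Lambda$ is $n$-rich.
Apply Lemma~\ref{lem:induction}(i) with $g=\infty$, and then Lemma~\ref{lem:one-set}.
\end{proof}

\section{Solid duals of spaces of compact type}\label{sec:solid}

In this section $L=\Q_p$ or $K$, and $\mathcal D(L_\square)$ is the category of $L$-modules in the derived category of solid abelian groups \cite{Scholze}.
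We write $V^\vee=\sHom_L(V,L)$.
Fr\'echet spaces over $L$ are flat, and the solid tensor product of two of them is their completed tensor product \cite[Appendix~A]{Bosco}; see also \cite[\S~3]{RJRC}.
In particular, tensoring with a Banach space commutes with countable products of Banach spaces.

\subsection{Extensions of a countable product}

Put $\Pi=\prod_{\N}\Q_p$.
Every $\Q_p$-Banach space is isomorphic to the space $c_0(I,\Q_p)$ of null families indexed by some set $I$.

\begin{proposition}\label{prop:ext}
For $B=c_0(I,\Q_p)$, we have
\[
 \Hom_{\Q_p}(\Pi,B)=B^{(\N)},
 \qquad
 \Ext^n_{\Q_p}(\Pi,B)\simeq\dlim n\bM(I)\quad(n\geq1).
\]
\end{proposition}

\begin{proof}
A continuous linear map from $\Pi$ to a Banach space factors through finitely many coordinates, which proves the first formula.
The Ext groups may be computed over $\Z_p$.
Let $B^\circ$ be the unit ball.
Since $B^\circ=\Rlim_mB^\circ/p^m$ and $p$ is invertible on $\Pi$, we have $\RHom_{\Z_p}(\Pi,B^\circ)=0$.
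We may therefore replace $B$ by the discrete group $H=B/B^\circ=(\Q_p/\Z_p)^{(I)}$.

Every compact subset of $\Pi$ lies in some $\Pi_f=\prod_ip^{-f(i)}\Z_p$.
Thus $\Pi$ is the filtered colimit of the projective solid $\Z_p$-modules $\Pi_f$, and
\[
 \RHom_{\Z_p}(\Pi,H)\simeq\Rlim_f\Hom(\Pi_f,H),
 \qquad
 \Hom(\Pi_f,H)=\bigoplus_i\Hom_{\Z_p}(p^{-f(i)}\Z_p,H).
\]
Restriction to $\Pi_0$ gives an exact sequence of systems
\[
 0\longrightarrow\bM(I)_f\longrightarrow\Hom(\Pi_f,H)\longrightarrow H^{(\N)}\longrightarrow0.
\]
The last system is constant, and the induced map on limits is the surjection $B^{(\N)}\to H^{(\N)}$.
The first two systems therefore have the same higher limits.
\end{proof}

\begin{corollary}\label{cor:product}
If $\Van$ holds, then the natural map
\begin{equation}\label{eq:product}
 B^{(\N)}\longrightarrow\sHom_{\Q_p}(\Pi,B)
\end{equation}
is an equivalence for every $\Q_p$-Banach space $B$.
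Conversely, if it is an equivalence for one space $B=c_0(I,\Q_p)$ with $|I|\geq2^{\aleph_0}$, then $\Van$ holds.
\end{corollary}

\begin{proof}
On an extremally disconnected set $T$, the map~\eqref{eq:product} is $B_T^{(\N)}\to\RHom_{\Q_p}(\Pi,B_T)$, where $B_T$ is the Banach space of continuous maps $T\to B$.
Apply Proposition~\ref{prop:ext} and Lemma~\ref{lem:one-set}.
\end{proof}

\subsection{Biduality with Banach coefficients}

For $V\in\mathcal D(L_\square)$ and an $L$-Banach space $B$, evaluation defines maps
\begin{equation}\label{eq:mu-nu}
 \mu_V:V^\vee\otimes_LB\longrightarrow\sHom_L(V,B),
 \qquad
 \nu_V:V\otimes_LB\longrightarrow\sHom_L(V^\vee,B).
\end{equation}
Put $E_L(V,B)=\cofib(\nu_V)$.
This is an exact covariant functor of $V$.

An operator $u:B\to B'$ between $L$-Banach spaces is \emph{compact} if it is a norm limit of operators of finite rank.
Using an orthonormal basis for an equivalent norm on $B'$, we can then write
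\begin{equation}\label{eq:compact}
 u(x)=\sum_{i\in\N}\lambda_i(x)v_i,
 \qquad\|\lambda_i\|\to0,\quad\|v_i\|\to0.
\end{equation}
A solid $L$-module is \emph{of compact type} if it is the colimit of a sequence $V_0\to V_1\to\cdots$ of Banach spaces and compact operators.
The solid module attached to a locally convex space of compact type has this form.
Write $\mathcal K_L$ for the thick subcategory of $\mathcal D(L_\square)$ generated by these modules.

Put $P=L\otimes_{\Z_p}\prod_\N\Z_p$ and $c=c_0(\N,L)$.
Then $\sHom_L(P,B)=c_0(\N,B)$, so $P^\vee=c$ and $\mu_P$ is an equivalence.
Let $j:c\to P$ be the scalar extension of the inclusion $c_0(\N,\Q_p)\subset(\prod_\N\Z_p)[1/p]$.
The operator~\eqref{eq:compact} factors as
\begin{equation}\label{eq:factor}
 B\xrightarrow{(\lambda_i)}c\xrightarrow{\ j\ }P\xrightarrow{(v_i)}B'.
\end{equation}

\begin{proposition}\label{prop:compact-type}
Let $V=\colim_nV_n$ be of compact type, presented as above, and let $B$ be an $L$-Banach space.
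\begin{enumerate}
\item The map $\mu_V$ is an equivalence.
\item We have $\colim_nE_L(V_n,B)=0$.
\item If $\Van$ holds, then $E_L(V,B)=0$.
\end{enumerate}
Assertions \textup{(i)} and \textup{(iii)} extend to every $V\in\mathcal K_L$.
\end{proposition}

\begin{proof}
Factor each $V_n\to V_{n+1}$ through a copy $P_n$ of $P$, as in~\eqref{eq:factor}.
Consider the composite
\[
 P_{n-1}\xrightarrow{\ a\ }V_n\longrightarrow V_{n+1}\xrightarrow{\ b\ }P_{n+1},
\]
and write its middle arrow in the form~\eqref{eq:compact}.
The series $\sum_i(\lambda_ia)\otimes v_i$ converges in $P_{n-1}^\vee\otimes_LV_{n+1}$, and the composite is contraction with its image in $P_{n-1}^\vee\otimes_LP_{n+1}$.
The transpose of the composite is the compact operator $y\mapsto\sum_iy(bv_i)\,\lambda_ia$ on $c$.
After omitting every other term, we thus have a sequence $(P_n)$, isomorphic to $(V_n)$ as an ind-object, with two properties.
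Each transition is contraction with an element $\xi_n\in P_n^\vee\otimes_LP_{n+1}$, and each transpose $t_n:P_{n+1}^\vee\to P_n^\vee$ is compact.

Put $M=\prod_nP_n^\vee$, and define $s:M\to M$ by $s(y)_n=t_n(y_{n+1})$.
Then
\begin{equation}\label{eq:dual-fiber}
 V^\vee\simeq\fib(1-s:M\to M).
\end{equation}
Since $M\otimes_LB\simeq\prod_n\sHom_L(P_n,B)$, tensoring~\eqref{eq:dual-fiber} with $B$ proves (i).

Tensoring with $\xi_n$ and evaluating defines $\theta_n:\sHom_L(P_n^\vee,B)\to P_{n+1}\otimes_LB$.
The composites $\theta_n\nu_{P_n}$ and $\nu_{P_{n+1}}\theta_n$ are the transition maps of the two systems.
Hence
\begin{equation}\label{eq:colimit-dual}
 V\otimes_LB\xrightarrow{\ \sim\ }\colim_n\sHom_L(P_n^\vee,B),
\end{equation}
which proves (ii).

By~\eqref{eq:dual-fiber} and~\eqref{eq:colimit-dual}, the object $E_L(V,B)$ is the cofiber of $1-s^*$ on
\[
 Z=\cofib\Bigl(\bigoplus_n\sHom_L(P_n^\vee,B)\longrightarrow\sHom_L(M,B)\Bigr).
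\]
Factor $t_n=b_nja_n$ as in~\eqref{eq:factor}.
Then $s$ is the composite
\[
 M\longrightarrow\prod_nc=c\otimes_{\Q_p}\Pi
 \xrightarrow{\ j\otimes1\ }P\otimes_{\Q_p}\Pi\longrightarrow M,
\]
where the first arrow is $y\mapsto(a_ny_{n+1})_n$ and the $n$th component of the last arrow is $b_n\circ(1\otimes\mathrm{pr}_n)$.
These are maps of solid modules compatible with the coordinate projections.
Consequently $s^*:Z\to Z$ factors through
\[
 \cofib\Bigl(\bigoplus_n\sHom_L(P,B)\longrightarrow\sHom_L(P\otimes_{\Q_p}\Pi,B)\Bigr).
\]
By adjunction, this is the cofiber of~\eqref{eq:product} for the Banach space $c_0(\N,B)$.
Under $\Van$ it vanishes by Corollary~\ref{cor:product}.
Then $s^*=0$ on $Z$, so $1-s^*$ is invertible, proving (iii).
The last assertion follows from exactness in $V$.
\end{proof}

\section{Reflexive Topological Vector Spaces}\label{sec:reflexive}

We use the solid version of $\TVS$ from \cite{CN,CGN}.
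Write $\DD F=\iHom_{\TVS}(F,\Q_p)$.
We need the following properties.

\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{it:T1}
The category $\TVS$ is the derived category of an abelian category, and is closed symmetric monoidal with unit $\Q_p$.
The evaluations $F\mapsto F(S)\in\mathcal D(\Q_{p,\square})$ are $t$-exact and jointly conservative, and they preserve colimits.
For $V\in\mathcal D(L_\square)$ and an $L$-module $G$ in $\TVS$, the objects $V\otimes_LG$ and $\sHom_L(V,G)$ are computed objectwise, and
\begin{equation}\label{eq:adjunction}
 \DD(V\otimes_LG)\simeq\sHom_L(V,\DD G).
\end{equation}
\item\label{it:T2}
The values of $\Q_p$ and $\Ga$ at $S$ are the Banach spaces of continuous functions $|S|\to\Q_p$ and $\OO(S)$, respectively.
We have $\DD\Ga\simeq\Ga[-1]$ and $\Hom_{\TVS}(\Ga,\Ga)=C$ \cite[Remark~1.2]{CN}.
\item\label{it:T3}
A Banach--Colmez space $W$ admits exact sequences
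\[
 0\to\Q_p^a\to W'\to\Ga^b\to0,
 \qquad
 0\to\Q_p^{a'}\to W'\to W\to0
\]
in the heart of $\TVS$, with $a,a',b$ finite.
\end{enumerate}
For the objectwise description in \ref{it:T1}, one resolves $V$ by sums of modules $L\otimes_{\Z_p}\prod\Z_p$, which are flat and internally projective.
Property \ref{it:T3} is Colmez's definition \cite{Colmez}; the sequences are exact objectwise because $\Q_p$ is acyclic on strictly totally disconnected spaces.

Let $\eta_F:F\to\DD\DD F$ be the biduality map, and put $\Def(F)=\cofib(\eta_F)$.
We call $F$ \emph{reflexive} if $\Def(F)=0$.
The functor $\Def$ is exact, so the reflexive objects form a thick subcategory.

\begin{lemma}\label{lem:bc}
Every Banach--Colmez space is reflexive.
The colimit of a sequence of Banach--Colmez spaces lies in $\thick(\Q_p^{(\N)},\Ga^{(\N)})$.
\end{lemma}

\begin{proof}
The unit is reflexive.
The biduality map of any dual object has a left inverse.
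By \ref{it:T2}, $\Ga$ is a dual object, its double dual is isomorphic to $\Ga$, and its endomorphisms form a field.
Thus $\eta_{\Ga}$ is invertible, and \ref{it:T3} proves the first assertion.

The colimit of a sequence $(W_n)$ is the cofiber of an endomorphism of $\bigoplus_nW_n$.
Taking the direct sum of the sequences in \ref{it:T3} proves the second assertion.
\end{proof}

\begin{proposition}\label{prop:defect}
Let $(L,G)$ be one of $(\Q_p,\Q_p)$, $(\Q_p,\Ga)$ and $(K,\Ga)$.
For $V\in\mathcal K_L$, there is an equivalence, natural in $V$,
\[
 \Def(V\otimes_LG)(S)\simeq E_L(V,G(S)).
\]
\end{proposition}

\begin{proof}
By \ref{it:T2}, each $(\DD G)(S)$ is a shift of a $\Q_p$-Banach space with a continuous $L$-action, hence of an $L$-Banach space.
Proposition~\ref{prop:compact-type}(i) and~\eqref{eq:adjunction} show that evaluation induces an equivalence
\[
 V^\vee\otimes_L\DD G\xrightarrow{\ \sim\ }\DD(V\otimes_LG).
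\]
Dualizing again and using the reflexivity of $G$, we obtain
\[
 \DD\DD(V\otimes_LG)\simeq\DD(V^\vee\otimes_L\DD G)
 \simeq\sHom_L(V^\vee,\DD\DD G)\simeq\sHom_L(V^\vee,G).
\]
The two maps from $V\otimes_LG$ to the second term, induced by $\eta$ and by $\nu_V$, are both adjoint to the product of the evaluation pairings of $V$ and $G$.
Thus $\eta_{V\otimes_LG}(S)$ is identified with the map $\nu_V$ of~\eqref{eq:mu-nu} for $B=G(S)$.
\end{proof}

\begin{corollary}\label{cor:reflexive}
If $\Van$ holds, then all objects $V\otimes_LG$ in Proposition~\ref{prop:defect} are reflexive.
Conversely, if $\Ga^{(\N)}$ is reflexive, then $\Van$ holds.
\end{corollary}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:compact-type}(iii).
The module $\Q_p^{(\N)}$ is of compact type with dual $\Pi$, so $\Def(\Ga^{(\N)})(S)$ is the cofiber of~\eqref{eq:product} for $B=\OO(S)$.
Let $T$ be the one-point compactification of a discrete set of cardinality $2^{\aleph_0}$, and let $S=T\times\operatorname{Spa}(C,\OO_C)$.
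Then $\OO(S)$ is the space of continuous maps $T\to C$, and is isomorphic to $c_0(I,\Q_p)$ with $|I|\geq2^{\aleph_0}$.
Apply Corollary~\ref{cor:product}.
\end{proof}

\section{Inverse duality}\label{sec:inverse}

Throughout this section, $X/K$ is smooth and partially proper of dimension $d$.
We compare the thick subcategory generated by $\RR_c(X)$ with the objects of Corollary~\ref{cor:reflexive}.

\subsection{Syntomic and coherent cohomology}\label{subsec:inputs}

We collect the geometric results that we use.
Fix $r\geq2d+2$, and let $t$ generate the kernel of $\Bdr\to\Ga$.
Put
\[
 \mathbb A(X)=\RG_{\mathrm{dR},c}(X)\otimes_K\Bdr/t^r,
 \qquad
 \DR(X)=\bigl(\RG_{\mathrm{dR},c}(X)\otimes_K\Bdr\bigr)/F^r,
\]
where $F^\bullet$ is the tensor product of the Hodge and $t$-adic filtrations.
Thus $\DR(X)$ has a natural finite filtration whose graded pieces are the objects $\RG_c(X,\Omega^j)\otimes_K\Ga[-j]$, each repeated $r-j$ times.

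\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{it:G1}
The map $\gamma$ in~\eqref{eq:two-adjoints} is an equivalence, compatible with open immersions of partially proper varieties \cite[Theorem~1.7 and \S~6]{CGN}.
\item\label{it:G2}
There is a fiber sequence in $\TVS$, natural for such open immersions,
\begin{equation}\label{eq:syntomic}
 \RR_c(X)\longrightarrow\HK(X)\xrightarrow{\ \iota\ }\DR(X).
\end{equation}
The map $\iota$ is the Hyodo--Kato map $\HK(X)\to\mathbb A(X)$ followed by the projection to $\DR(X)$.
The complex $\HK(X)$ lies in degrees $[0,2d]$ and has cohomology objects
\[
 \HK^b(X)=\bigl(H^b_{\mathrm{HK},c}(X_C)\otimes_{\breve C}\Bst\bigr)^{N=0,\,\varphi=p^r},
\]
where $\breve C$ is the fraction field of the Witt vectors of the residue field of $C$.
This is the syntomic comparison theorem; see \cite[Theorem~1.11 and \S\S~1.3--1.5]{CGN} and \cite{AGN}.
\item\label{it:G3}
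If $Y$ is smooth and Stein of dimension $d$, then $\RG_c(Y,\Omega^j)$ is concentrated in degree $d$.
Serre duality identifies $H^d_c(Y,\Omega^j)$, compatibly with open immersions, with the strong dual of $\Omega^{d-j}(Y)$.
It is the space of compact type $\colim_k\Omega^{d-j}(U_k)^*$, where $(U_k)$ is a Stein covering by affinoids and $*$ denotes the Banach dual \cite{vdP,AGN}.
\item\label{it:G4}
The variety $X$ has a countable admissible covering by Stein opens, and finite intersections of Stein opens are Stein.
The compactly supported cohomologies above commute with increasing unions of partially proper opens and satisfy Mayer--Vietoris for such opens \cite{vdP,AGN}.
\end{enumerate}
A Stein variety has an exhaustion by Stein opens, obtained as interiors of the affinoids of a Stein covering.
Finite unions of such opens give exhaustions of any $X$.

The two maps in~\eqref{eq:two-adjoints} are adjoint to the same pairing, so $\gamma_c=(\DD_d\gamma)\circ\eta_{\RR_c(X)}$.
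Here we identify $\DD_d\DD_d$ with $\DD\DD$.
By \ref{it:G1},
\begin{equation}\label{eq:cofiber}
 \cofib(\gamma_c)\simeq\Def(\RR_c(X)).
\end{equation}

\begin{lemma}\label{lem:hk}
Let $(X_n)$ be an exhaustion of $X$.
Each map $\HK^b(X_n)\to\HK^b(X_{n+1})$ factors through a Banach--Colmez space, and $\HK^b(X)$ is the colimit of a sequence of Banach--Colmez spaces.
\end{lemma}

\begin{proof}
Restriction on de Rham cohomology from $X_{n+1}$ to $X_n$ factors through the overconvergent de Rham cohomology of a quasi-compact open, which is finite-dimensional \cite{GK}.
By de Rham duality and the Hyodo--Kato isomorphism \cite{AGN}, the image $M_n$ of
\[
 H^b_{\mathrm{HK},c}(X_{n,C})\longrightarrow H^b_{\mathrm{HK},c}(X_{n+1,C})
\]
is a finite-dimensional $(\varphi,N)$-module.
Hence $(M_n\otimes_{\breve C}\Bst)^{N=0,\varphi=p^r}$ is a Banach--Colmez space \cite{Colmez}.
This construction commutes with filtered colimits in the module, and $\colim_nM_n=H^b_{\mathrm{HK},c}(X_C)$.
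\end{proof}

\begin{lemma}\label{lem:coherent}
For every $j$, the complex $\RG_c(X,\Omega^j)$ belongs to $\mathcal K_K$.
\end{lemma}

\begin{proof}
Choose a countable Stein covering $(Y_i)$, and write $Y_J$ for its finite intersections.
By \ref{it:G3} and \ref{it:G4}, the complex is represented by the \v Cech complex with terms
\[
 A^{d-q}=\bigoplus_{|J|=q+1}H^d_c(Y_J,\Omega^j),\qquad q\geq0.
\]
Compactly supported cohomology vanishes in negative degrees.
The \v Cech complex is therefore equivalent to the bounded complex
\[
 \ker(A^{-1}\to A^0)\longrightarrow A^{-1}\longrightarrow A^0\longrightarrow\cdots\longrightarrow A^d.
\]
Countable direct sums and closed subspaces of locally convex spaces of compact type are of compact type \cite[Proposition~1.2]{ST}.
\end{proof}

\begin{proposition}\label{prop:positive}
If $\Van$ holds, then $\RR_c(X)$ is reflexive.
\end{proposition}

\begin{proof}
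By Lemma~\ref{lem:coherent} and Corollary~\ref{cor:reflexive}, the graded pieces of $\DR(X)$ are reflexive.
By Lemmas~\ref{lem:hk} and~\ref{lem:bc}, the bounded complex $\HK(X)$ lies in $\thick(\Q_p^{(\N)},\Ga^{(\N)})$, and these two generators are reflexive by the same corollary.
The assertion follows from~\eqref{eq:syntomic}.
\end{proof}

\subsection{Coherent cohomology as a retract}

In this subsection, $X$ is Stein and $d\geq1$.
Put $V_j=H^d_c(X,\Omega^j)$, and write $\dd$ for the de Rham differential.

\begin{lemma}\label{lem:differential}
The map $\dd\otimes1:V_0\otimes_K\Ga\to V_1\otimes_K\Ga$ factors through $\RR_c(X)[d+1]$.
\end{lemma}

\begin{proof}
By \ref{it:G3} and flatness of Banach spaces, there is an exact sequence of complexes
\begin{equation}\label{eq:filtration}
 0\longrightarrow\mathbb F\longrightarrow\mathbb A(X)\longrightarrow\DR(X)\longrightarrow0
\end{equation}
whose terms in degree $d+j$, for $0\leq j\leq d$, are
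\[
 V_j\otimes_Kt^{r-j}\Bdr/t^r,\qquad
 V_j\otimes_K\Bdr/t^r,\qquad
 V_j\otimes_K\Bdr/t^{r-j}.
\]
Identify $t^{r-1}\Bdr/t^r$ with $\Ga$.
The differential of $\DR(X)$ kills $V_0\otimes_Kt^{r-1}\Bdr/t^r$, so inclusion defines a chain map $e:V_0\otimes_K\Ga[-d]\to\DR(X)$.
The complex $\mathbb F$ vanishes in degree $d$, so projection to its next term defines a chain map $q:\mathbb F\to V_1\otimes_K\Ga[-d-1]$.

Pull~\eqref{eq:filtration} back along $e$ and push it out along $q$.
The middle term becomes the two-term complex $\dd\otimes1:V_0\otimes_K\Ga\to V_1\otimes_K\Ga$.
Thus, if $\beta:\DR(X)\to\mathbb F[1]$ is the connecting map, the composite $q[1]\circ\beta\circ e$ is $(\dd\otimes1)[-d]$ up to sign.
By \ref{it:G2}, the map $\iota$ lifts to $\mathbb A(X)$, so $\beta\iota=0$.
Hence $\beta$ factors through $\cofib(\iota)\simeq\RR_c(X)[1]$.
\end{proof}

\begin{lemma}\label{lem:functions}
The following exist on $X$.
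\begin{enumerate}
\item Functions $g_0,\ldots,g_d\in\OO(X)$ and $\OO_X$-linear maps $u_0,\ldots,u_d:\Omega^1\to\OO_X$ such that $\sum_ku_k(\dd g_k)=1$.
\item Functions $f_1,\ldots,f_d\in\OO(X)$ whose common zero locus is zero-dimensional and infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Kiehl's Theorems A and B \cite{Kiehl} and the fact that a Fr\'echet space is not a countable union of proper closed subspaces.
A closed analytic subset of $X$ has at most countably many irreducible components.
All points in this proof are classical.

For a point $y$, the continuous linear map $g\mapsto\dd g(y)$ on $\OO(X)$ is nonzero, because $\OO(X)$ surjects onto $\OO_{X,y}/\mathfrak m_y^2$ and $d\geq1$.
Suppose that $g_0,\ldots,g_{k-1}$ are chosen.
Pick a point on each irreducible component of the common zero locus of their differentials, and choose $g_k$ such that $\dd g_k$ vanishes at none of these points.
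The dimension of the common zero locus drops at each step, so $\dd g_0,\ldots,\dd g_d$ have no common zero.
The map of coherent sheaves $(u_k)\mapsto\sum_ku_k(\dd g_k)$ to $\OO_X$ is then surjective, hence surjective on global sections.
This proves (i).

A Stein variety of positive dimension is not quasi-compact.
Choosing a point outside each member of a Stein covering gives an infinite closed analytic subset $Z_0$ of dimension zero.
For each $y\notin Z_0$, some function vanishes on $Z_0$ and not at $y$.
Given $f_1,\ldots,f_{k-1}$, pick a point outside $Z_0$ on each positive-dimensional component of their zero locus.
Choose $f_k$ vanishing on $Z_0$ and at none of these points.
The zero locus of $f_1,\ldots,f_k$ contains $Z_0$ and has dimension at most $d-k$, which proves (ii).
\end{proof}

\begin{proposition}\label{prop:retract}
Let $X$ be smooth and Stein of dimension $d\geq1$.
Then $H^d_c(X,\OO)\otimes_K\Ga$ is a retract of $\RR_c(X)[d+1]^{\oplus(2d+2)}$, and $\Ga^{(\N)}$ belongs to $\thick(\RR_c(X))$.
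\end{proposition}

\begin{proof}
With the notation of Lemma~\ref{lem:functions}(i), the Leibniz rule gives an identity of differential operators on $\OO_X$:
\[
 \id=\sum_{k=0}^d\bigl(u_k\circ\dd\circ g_k-u_k\circ g_k\circ\dd\bigr).
\]
Apply $H^d_c(X,-)\otimes_K\Ga$.
Each of the $2d+2$ resulting summands factors through $\RR_c(X)[d+1]$ by Lemma~\ref{lem:differential}.
This proves the first assertion.

Let $Z$ be the closed subspace defined by the functions of Lemma~\ref{lem:functions}(ii).
They form a regular sequence at each point of $Z$, so their Koszul complex resolves $\OO_Z$ by finite free modules.
Consequently $\RG_c(X,\OO_Z)$ lies in $\thick(V_0)$.
Every quasi-compact open meets $Z$ in a finite set, so
\[
 \RG_c(X,\OO_Z)=\bigoplus_{z\in Z}\OO_{Z,z}\simeq K^{(\N)}.
\]
Tensoring with $\Ga$ over $K$ proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
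Proposition~\ref{prop:positive} and~\eqref{eq:cofiber} show that (i) implies (ii), and (ii) implies (iii) by taking the disc.
Suppose that $X$ is as in (iii).
Then $\RR_c(X)$ is reflexive by~\eqref{eq:cofiber}, so $\Ga^{(\N)}$ is reflexive by Proposition~\ref{prop:retract}.
Corollary~\ref{cor:reflexive} gives (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independence}]
Theorem~\ref{thm:criterion} is a theorem of ZFC.
In the Cohen extension, $\Van$ holds by~\eqref{eq:bannister} and Proposition~\ref{prop:cohen}.
If $\mathfrak d<\aleph_\omega$, it fails by Proposition~\ref{prop:nonvanishing}.
\end{proof}

\subsection{Duality along an exhaustion}

We return to an arbitrary smooth partially proper $X$ and make no set-theoretic assumption.

\begin{proof}[Proof of Theorem~\ref{thm:exhaustion}]
We have $\RR_c(X)\simeq\colim_n\RR_c(X_n)$, and~\eqref{eq:cofiber} is compatible with open immersions.
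It therefore suffices to prove that $\colim_n\Def(\RR_c(X_n))=0$.
We use~\eqref{eq:syntomic}, the truncation filtration of $\HK$ and the filtration of $\DR$.
These filtrations are natural, and their lengths do not depend on $n$.
Lemmas~\ref{lem:hk} and~\ref{lem:bc} give $\colim_n\Def(\HK^b(X_n))=0$.
By Lemma~\ref{lem:coherent} and Proposition~\ref{prop:defect}, it remains to prove
\begin{equation}\label{eq:coherent-colimit}
 \colim_nE(X_n)=0,
 \qquad\text{where}\quad E(Y)=E_K\bigl(\RG_c(Y,\Omega^j),B\bigr),
\end{equation}
for every $j$ and every $K$-Banach space $B$.

Suppose first that $X$ and all the $X_n$ are Stein.
The $X_n$ are interleaved with the affinoids $U_k$ of a Stein covering.
By \ref{it:G3}, the ind-object $(H^d_c(X_n,\Omega^j))_n$ is then isomorphic to $(\Omega^{d-j}(U_k)^*)_k$.
Thus~\eqref{eq:coherent-colimit} follows from Proposition~\ref{prop:compact-type}(ii).

In general, fix $n$ and cover a quasi-compact open containing $X_n$ by finitely many Stein opens $Y_i$ of $X$.
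Choose Stein exhaustions $(Y_{i,m})_m$ of the $Y_i$, and put $Y^{(m)}=\bigcup_iY_{i,m}$.
For each nonempty set $J$ of indices, the intersections $Y_{J,m}$ form a Stein exhaustion of $Y_J$.
The Stein case and the finite \v Cech complex therefore give $\colim_mE(Y^{(m)})=0$.
For large $m$ the open $Y^{(m)}$ contains $X_n$, and each $Y^{(m)}$ lies in some $X_{n'}$.
Hence $E(X_n)\to\colim_{n'}E(X_{n'})$ is zero on cohomology.
As $n$ is arbitrary, this proves~\eqref{eq:coherent-colimit}.
\end{proof}

\section{Duality on the boundary}\label{sec:boundary}

We omit $X$ from the notation and write the defining triangle as
\[
 \RR_c\xrightarrow{\ \alpha\ }\RR\xrightarrow{\ \rho\ }\RR_\partial\xrightarrow{\ \partial\ }\RR_c[1].
\]
Under cup product, $\rho$ is a map of commutative algebras.
This is therefore a triangle of $\RR$-modules, and its first term is a nonunital commutative algebra with product $a\cdot b=\alpha(a)b$.

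\begin{lemma}\label{lem:squares}
The three squares of the following diagram commute up to sign in the homotopy category.
Its lower row is obtained by dualizing and rotating its upper row.
\[
\begin{CD}
 \RR_c @>{\alpha}>> \RR @>{\rho}>> \RR_\partial @>{\partial}>> \RR_c[1]\\
 @V{\gamma_c}VV @V{\gamma}VV @V{\gamma_\partial}VV @VV{\gamma_c[1]}V\\
 \DD_d\RR @>{\DD_d\alpha}>> \DD_d\RR_c @>{(\DD_d\partial)[1]}>> (\DD_d\RR_\partial)[1] @>{(\DD_d\rho)[1]}>> (\DD_d\RR)[1]
\end{CD}
\]
\end{lemma}

\begin{proof}
By adjunction, each square compares two pairings.
They are defined on $\RR_c\otimes\RR_c$, on $\RR\otimes\RR_\partial$ and on $\RR_\partial\otimes\RR$, respectively.
Naming the tensor factors by variables, the required identities are
\[
 \tr(\alpha(a)b)=\tr(\alpha(b)a),\qquad
 \tr\partial(\rho(x)y)=\tr(x\,\partial y),\qquad
 \tr(x\,\partial y)=\tr\partial(y\rho(x)).
\]
The first is commutativity of the product on $\RR_c$.
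The second is $\RR$-linearity of $\partial$.
The third follows from the second and commutativity of $\RR_\partial$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Since $\gamma$ is an equivalence, part (i) follows from the five lemma applied to the long exact sequences of the rows in Lemma~\ref{lem:squares}.

For (ii), dualizing the definition of $\RR_{\partial,n}$ and passing to the colimit gives
\[
 \colim_n(\DD_d\RR_{\partial,n})[1]
 \simeq\cofib\Bigl(\colim_n\DD_d\RR(X_n)\longrightarrow\DD_d\RR\xrightarrow{\ \DD_d\alpha\ }\DD_d\RR_c\Bigr).
\]
Theorem~\ref{thm:exhaustion} identifies the source of this composite with $\RR_c$.
Compatibility with open immersions identifies the first arrow with $\gamma_c$.
By the first square of Lemma~\ref{lem:squares}, the composite is $\gamma\alpha$, and its cofiber is equivalent to $\cofib(\alpha)=\RR_\partial$.
\end{proof}

\section{The open unit disc}\label{sec:example}

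For the disc, the failure of inverse duality is visible in the cohomological degrees of the dual.

\begin{example}\label{ex:disc}
Let $X=\Delta$, with coordinate $z$.
The space $V_0=H^1_c(\Delta,\OO)$ consists of the series $\sum_{n\geq1}a_nz^{-n}$ that converge for $|z|\geq\epsilon$ for some $\epsilon<1$, and $V_1=V_0\,\dd z$.
The differential is a closed embedding with cokernel $Kz^{-1}\dd z$.
The map $e$ in the proof of Lemma~\ref{lem:differential} therefore has cofiber $(\Bdr/t^{r-1})[-2]$.
This cofiber and $\HK(\Delta)$ are shifts of Banach--Colmez spaces, so~\eqref{eq:syntomic} and~\eqref{eq:cofiber} give
\[
 \cofib(\gamma_c)\simeq\Def(V_0\otimes_K\Ga)[-2].
\]

For $V=V_0$, the tower $(P_n^\vee)$ in the proof of Proposition~\ref{prop:compact-type} is isomorphic, as a pro-object, to the tower of spaces of differentials on closed subdiscs.
Thus $V_0^\vee\simeq\Omega^1(\Delta)$.
A continuous linear map from $\Omega^1(\Delta)$ to a Banach space extends uniquely to the differentials on a sufficiently large closed subdisc.
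By~\eqref{eq:colimit-dual}, the map $\nu_{V_0}$ is then an isomorphism on $H^0$, so
\[
 E_K(V_0,B)\simeq\tau^{\geq1}\sHom_K(\Omega^1(\Delta),B).
\]
The complex $\RR_c(\Delta)$ is concentrated in degree two \cite[\S~1.1]{CGN}.
It follows that $\gamma_c$ is always an isomorphism on cohomology in degrees at most two, and that
\begin{equation}\label{eq:disc}
 H^m\bigl(\DD_1\RR(\Delta)\bigr)(S)\simeq
 \underline{\Ext}^{\,m-2}_K\bigl(\Omega^1(\Delta),\OO(S)\bigr)
 \qquad(m\geq3).
\end{equation}
If $\Van$ fails, Theorem~\ref{thm:criterion} shows that one of the objects~\eqref{eq:disc} is nonzero.
There is then no equivalence at all between $\RR_c(\Delta)$ and $\DD_1\RR(\Delta)$.

Under the continuum hypothesis, this happens already for $m=3$.
Indeed, multiplication by $\log(1+z)$, which has infinitely many zeros in $\Delta$, gives an exact sequence $0\to K^{(\N)}\to V_0\to V_0\to0$.
Since $H^0\Def(V_0\otimes_K\Ga)=0$, it induces an injection
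\[
 H^1\Def(\Ga^{(\N)})\hookrightarrow H^1\Def(V_0\otimes_K\Ga)\simeq H^3\bigl(\DD_1\RR(\Delta)\bigr).
\]
By Propositions~\ref{prop:ext} and~\ref{prop:nonvanishing}, the source is nonzero at the space $S$ used in the proof of Corollary~\ref{cor:reflexive}.
\end{example}

\end{document}
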